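# Tails of a subcritical branching process with immigration: necessary and sufficient conditions and the strong subexponential case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tail of the solution of $X\overset{d}{=}A+\sum_{i\le X}B_i$ with $0<EB<1$. We construct an explicit function $\Phi$ from the laws of $A$ and $B$. With no regularity assumption on these laws, the tail of $X$ is intermediate regularly varying if and only if $\Phi$ is, and then $P(X>x)\sim\Phi(x)$. We also find the exact asymptotics for all strong subexponential inputs, including lognormal and Weibull ones. Finally, we give a necessary and sufficient condition for the Foss–Miyazawa formula under dominated variation. The formula can fail for long-tailed, dominatedly varying inputs, which answers their open question.

## 1. Setting and known results

Let $A,B,B_1,B_2,\dots$ be independent nonnegative integer-valued random variables with $B_i\overset d=B$, and put $S_k=B_1+\dots+B_k$. Throughout we assume
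$$0<b:=EB<1,\qquad P(A>0)>0,\qquad E\log^+A<\infty .$$
Then the equation
$$X\overset d=A+S_X,\qquad X\text{ independent of }A,B_1,B_2,\dots,$$
has a unique solution in law [5, Lemma 2.1]. It is the stationary law of the branching process with offspring $B$ and immigration $A$. Write
$$q=1/b,\qquad F(x)=P(X>x),\qquad \bar A(x)=P(A>x),\qquad \bar B(x)=P(B>x).$$

Limits are as $x\to\infty$. We write $f\lesssim g$ for $f\le(1+o(1))g$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The constant $C$ may change from line to line. A positive nonincreasing function $f$ belongs to

- $\mathcal L$ if $f(x+1)\sim f(x)$;
- $\mathcal D$ if $f(x/2)=O(f(x))$;
- $\mathcal{IRV}$ if $\lim_{\lambda\downarrow1}\liminf_x f(\lambda x)/f(x)=1$;
- $\mathcal{RV}_{-\alpha}$ if $f(\lambda x)/f(x)\to\lambda^{-\alpha}$ for all $\lambda>0$;
- $\mathcal S^*$ if it is bounded and integrable, and $\int_0^xf(y)f(x-y)\,dy\sim2f(x)\int_0^\infty f$.

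We use the following standard facts [4]. We have $\mathcal{RV}_{-\alpha}\subset\mathcal{IRV}\subset\mathcal L\cap\mathcal D$, and integrable tails in $\mathcal L\cap\mathcal D$ lie in $\mathcal S^*$. Tails in $\mathcal S^*$ are subexponential and long-tailed. The class $\mathcal S^*$ is closed under asymptotic proportionality.

**Previous results.** Basrak, Kulik and Palmowski [2] found the tail of $X$ for regularly varying $A$ or $B$ of index below 2. Guo and Hong [6, Section 3] treat all positive indices. In particular, they prove $F\sim\bar A/(1-b^\alpha)$ for $\bar A\in\mathcal{RV}_{-\alpha}$, assuming $EB^{\alpha+\delta}<\infty$ for some $\delta>0$ when $\alpha\ge1$.

The most general results I know are those of Foss and Miyazawa [5, Theorems 2.1 and 2.2]. They assume that there is a reference tail $\bar G$ with
$$\bar A/\bar G\to k_A,\qquad \bar B/\bar G\to k_B,\qquad k_A+k_B>0 .$$
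Put $T_c(x)=\sum_{n\ge0}\bar G(c^nx)$ and $\rho=k_A+k_BEA/(1-b)$, with $0\cdot\infty=0$. For $EA<\infty$ and $1<c<q<d$, they prove $F\gtrsim\rho T_d$ if $\bar G\in\mathcal S^*$, and $F\lesssim\rho T_c$ if $\bar G\in\mathcal L\cap\mathcal D$. They obtain
$$F(x)\sim\rho\,T_q(x)\tag{1}$$
if $\bar G\in\mathcal L\cap\mathcal D$ and, in addition,
$$\lim_{c\uparrow q}\limsup_x\frac{T_c(x)}{T_q(x)}=\lim_{c\downarrow q}\liminf_x\frac{T_c(x)}{T_q(x)}=1.\tag{2}$$
When $EA=\infty$ they further require one of the following:

- **(I)** $EB^2<\infty$ and $\liminf x\bar G(x)>0$;
- **(II)** $\int_x^\infty\bar B$ is a subexponential tail and is $O(\bar G(x))$.

They ask [5, Section 5] whether (1) is the only possible asymptotic behaviour in $\mathcal L\cap\mathcal D$.

## 2. New results

Put $m_A(x)=E\min(A,x)$ and, for $c>1$,
$$H_B(x)=\frac{E[m_A(B);B>x]}{1-b},\qquad H=\bar A+H_B,\qquad \Phi_c(x)=\sum_{n\ge0}H(c^nx),\qquad\Phi=\Phi_q .$$
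The function $H$ is bounded and nonincreasing. Since $(1-b)H_B(x)=m_A(x)\bar B(x)+\int_x^\infty\bar A\bar B$, we have
$$H(x)=(1+o(1))\Big(\bar A(x)+\frac{m_A(x)}{1-b}\,\bar B(x)\Big).\tag{3}$$
In particular $\int_1^\infty H(t)\,dt/t<\infty$. Hence $\Phi_c$ is finite, and $\Phi_c(x)\le C(1+\log^+(1/x))$ for all $x>0$.

For $p\ge1$ let $f^{[p]}(x)=\sup_{0<t\le1}t^pf(tx)$.

**Theorem 1 (arbitrary inputs).** For all $d>q$ we have $F\gtrsim\Phi_d$. For all $\lambda>1$ and $p\ge1$,
$$\Phi(\lambda x)\lesssim F(x)\le\Phi(x/\lambda)+o(\Phi^{[p]}(x)),\qquad F^{[p]}\asymp\Phi^{[p]}.\tag{4}$$
Consequently:

**(a)** $F\in\mathcal D$ if and only if $\Phi\in\mathcal D$, and then $F\asymp\Phi$.

**(b)** $F\in\mathcal{IRV}$ if and only if $\Phi\in\mathcal{IRV}$, and then $F\sim\Phi$.

**(c)** For $\alpha>0$, $F\in\mathcal{RV}_{-\alpha}$ if and only if $H\in\mathcal{RV}_{-\alpha}$, and then
$$F(x)\sim\frac1{1-b^\alpha}\Big(\bar A(x)+\frac{m_A(x)}{1-b}\bar B(x)\Big).$$

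**Theorem 2 (strong subexponential inputs).** If $H\in\mathcal S^*$, then $F\lesssim\Phi_c$ for all $c\in(1,q)$, and $F\asymp\Phi$. If also $H(cx)=o(H(x))$ for some $c\in(1,q)$, then
$$F(x)\sim\bar A(x)+\frac{EA}{1-b}\bar B(x).$$
This last case includes lognormal tails and Weibull tails with shape parameter below 1.

To state the exact asymptotics in general, define the random map
$$\tau(x)=\max\{x,N(x)\},\qquad N(x)=\sup\{k\ge0:A+S_k\le x\},\qquad\sup\emptyset=-1.$$
Let $\tau_n$ be the composition of $n$ independent copies of $\tau$, with $\tau_0(x)=x$. We also use the condition
$$EA<\infty\qquad\text{or}\qquad\lim_{\theta\downarrow0}\limsup_x\frac{m_A(x)\,P(x-\theta x<B\le x)}{\Phi(x)}=0.\tag{E}$$
When $\Phi\in\mathcal D$, the second alternative holds if $m_A\bar B=o(\Phi)$ or if $\bar B\in\mathcal{IRV}$.

**Theorem 3 (exact asymptotics without (2)).** Suppose that either $H\in\mathcal S^*$, or $\Phi\in\mathcal L\cap\mathcal D$ and (E) holds. Then
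$$F(x)\sim\Psi(x):=\sum_{n\ge0}EH(\tau_n(x)).$$
If moreover $\sigma^2=\operatorname{Var}B<\infty$, then, with $Z$ standard normal,
$$F(x)\sim\sum_{n\ge0}EH\big(q^nx\,e^{s_nZ/\sqrt x}\big),\qquad s_n^2=\frac{\sigma^2(1-b^n)}{b(1-b)}.\tag{5}$$

Finally, let $\kappa(s)=\log Ee^{-s(B-b)}$ and define $w(x)>0$ by $x\,\kappa(1/w(x))=1$. If $\sigma^2<\infty$, then $w(x)\sim\sigma\sqrt{x/2}$.

**Theorem 4 (when the Foss–Miyazawa formula holds).** Suppose that $\Phi\in\mathcal D$ and (E) holds. The variance of $B$ may be infinite. Then
$$F(x)\sim\Phi(x)\quad\Longleftrightarrow\quad\Phi(x+w(x))\sim\Phi(x).$$

### Comparison with earlier work

In every case covered by [5] we have $H\sim\rho\bar G$, and hence $\Phi_c\sim\rho T_c$. For $EA<\infty$ this follows from (3). Under (I), $m_A\bar B\le x\bar B=o(1/x)=o(\bar G)$. Under (II), $m_A(x)=o(x)$ and $x\bar B(x)\le2\int_{x/2}^\infty\bar B=O(\bar G(x))$, so again $m_A\bar B=o(\bar G)$. Thus (E) also holds in all these cases.

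For $1<c<q$ we have $T_q(cx)-T_q(qx)\le T_c(x)-T_q(x)$. So (2) and $\bar G\in\mathcal D$ imply $T_q\in\mathcal{IRV}$. Theorem 1(b) therefore contains the exact asymptotics of both theorems of [5]. The improvements are as follows.

1. Theorem 1 needs no reference tail, neither (I) nor (II), and no moment of $B$ beyond the first. It includes converses. It also identifies the term $m_A\bar B$, which can dominate even when $\bar B=o(\bar A)$.
2. Theorems 2 and 3 extend the upper bound of [5] from $\mathcal L\cap\mathcal D$ to all of $\mathcal S^*$, and give exact asymptotics there with no side condition.
3. Theorem 4 replaces (2) by a necessary and sufficient condition. Section 8 gives two different negative answers to the question of [5].

**Ideas used from elsewhere.** Telescoping over geometric scales comes from [5]. The integral estimate in Section 5 follows Denisov, Foss and Korshunov [3]. The truncation in Lemma 3 is the Fuk–Nagaev method, $\tau$ is a truncated Siegmund dual, and Section 7 ends with a Choquet–Deny argument. The relevance of square-root insensitivity to sampling at heavy-tailed times goes back to Asmussen, Klüppelberg and Sigman [1].

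## 3. Three lemmas

**Lemma 1.** Let $1<c<d$, let $M\ge0$ be an integer, and let $\lambda\ge(d/c)^M$. Then for all $x>0$,
$$\Phi_c(\lambda x)\le\frac{\log d}{\log c}\Big(1+\frac1{M+1}\Big)\Phi_d(x).$$
Hence $\Phi_c\asymp\Phi$ for every $c>1$. Also, given $\lambda>1$ and $\theta>0$, there are $1<c<q<d$ such that for all $x>0$,
$$\Phi_c(\lambda x)\le(1+\theta)\Phi(x),\qquad\Phi(\lambda x)\le(1+\theta)\Phi_d(x).\tag{6}$$

*Proof.* Put $u=\log c$, $v=\log d$, $l=\log\lambda$ and $f(t)=H(xe^t)$. For $n\le M$ we have $f(l+nu)\le f(nv)$. Also
$$\sum_{n>M}f(l+nu)\le\frac1u\int_{Mv}^\infty f\le\frac vu\sum_{n\ge M}f(nv).$$
Add these bounds and use $f(Mv)\le\Phi_d(x)/(M+1)$. Taking $M=0$ and $\lambda=1$ gives $\Phi_c\asymp\Phi$. For (6), take $M$ large and then $c,d$ close to $q$. ∎

**Lemma 2.** Let $m(x)=E\min(X,x)$. Then
$$m(x)\le\frac{m_A(x)}{1-b}+xF(x),\qquad m_A(x)\le(1-b+o(1))\,m(x)+xF(x).$$
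In particular, $EX=EA/(1-b)$ if $EA<\infty$.

*Proof.* Subadditivity and Jensen's inequality give
$$m(x)\le m_A(x)+E\min(bX,x)\le m_A(x)+b\,m(x)+(1-b)xF(x).$$
This is the first bound. It says that $E[X;X\le x]\le m_A(x)/(1-b)$. So $EX<\infty$ if $EA<\infty$, and the equation for $X$ then gives the value of $EX$.

The sequence $k\mapsto E\min(S_k,x)$ is nondecreasing and concave, since its increments are $E\min(B,(x-S_k)^+)$. For $n=\lceil x\rceil$, the law of large numbers gives $E\min(S_n,x)/n\to b$. Thus $E\min(S_k,x)\ge(b-o(1))\min(k,x)$ uniformly in $k$. Therefore
$$m_A(x)+(b-o(1))m(x)\le E[\min(A,x)+\min(S_X,x)]\le m(2x)\le m(x)+xF(x).\qquad∎$$

Define
$$\eta(x)=E\min(A/x,1)+x^{-1}E[\min(B,x)^2].$$
For each fixed $\delta>0$, we have $\bar A(\delta x)+x\bar B(\delta x)+1/x=O(\eta(x))$. Moreover
$$\sum_{n\ge0}\eta(c^nx)\to0\qquad\text{for every }c>1.\tag{7}$$
Indeed, for $x\ge1$,
$$\sum_n\min\{A/(c^nx),1\}\le C(1+\log^+A),\qquad\sum_n\min\{B^2/(c^nx),c^nx\}\le CB.$$
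Both sums tend to 0 pointwise, so dominated convergence applies.

The central objects of the proofs are the crossing probabilities
$$U_c(x)=P(X\le cx,\ A+S_X>x),\qquad U=U_1.$$
They satisfy
$$F(x)-F(cx)\le U_c(x).\tag{8}$$
For fixed $p\ge1$ write $R=F^{[p]}$. Then $R\ge F$, $R$ is nonincreasing, and $x^pR(x)=\sup_{0<y\le x}y^pF(y)$ is nondecreasing. In particular $F(\delta x)=O(R(x))$ for each fixed $\delta>0$.

**Lemma 3.** (i) $U(x)\ge(1-o(1))H(x)-O(\eta(x)F(x))$.

(ii) Fix $1\le c<q$ and $p\ge1$. There is $\delta>0$ with the following property. Let $\ell=\ell(x)$ and $\ell'=\ell'(x)$ tend to infinity and be at most $x/2$. Assume that either $EA<\infty$, or $\ell'=\theta x$ with $\theta$ fixed. Then
$$U_c(x)\le\bar A(x-\ell)+H_B(x-\ell')+o(H(\delta x))+O(\eta(x)R(x)).$$

*Proof.* (i) Keep only the event that one summand exceeds $x$. Bonferroni's inequality gives
$$U(x)\ge(1-F(x))\bar A(x)+(1-\bar A(x))(1-x\bar B(x))\,\bar B(x)\,E[X;X\le x].\tag{9}$$
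By Lemma 2, $E[X;X\le x]\ge(1-o(1))m_A(x)/(1-b)-O(xF(x))$. Now use (3) and $x\bar B(x)=O(\eta(x))=o(1)$.

(ii) Put $\varepsilon=(1-bc)/2$ and $\delta=\varepsilon/(p+1)$. We cover the event defining $U_c(x)$ by three cases.

*Case 1: no summand exceeds $\delta x$.* Put $B_i'=\min(B_i,\delta x)$. If $X=k\le cx$, then
$$\sum_{i\le k}(B'_i-EB'_i)>x-\delta x-bcx\ge\varepsilon x.$$
By Bennett's inequality, a sum of independent centred variables, each at most $y$ and with total variance at most $v$, exceeds $t$ with probability at most $(ev/(ty))^{t/y}$. Taking $t=\varepsilon x$, $y=\delta x$ and $v=kx\eta(x)$ gives the bound $C(k\eta(x)/x)^{p+1}$. Also
$$E[X^{p+1};X\le cx]\le(p+1)\int_0^{cx}y^pF(y)\,dy\le Cx^{p+1}R(x).$$
So this case contributes $O(\eta(x)R(x))$.

*Case 2: $A>\delta x$.* Either $A>x-\ell$ or $S_X>\ell$. This case contributes at most
$$\bar A(x-\ell)+\bar A(\delta x)F(\ell)=\bar A(x-\ell)+o(H(\delta x)).$$

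*Case 3: $B_i>\delta x$ for some $i\le X$.* Put $y=x-\ell'\in[x/2,x]$. Either $B_i>y$, or the other summands add up to more than $\ell'$. By a union bound and independence, this case contributes at most
$$\bar B(y)\,E[X;X\le cx]+\bar B(\delta x)V(x),\qquad V(x)=E[X;\,X\le cx,\ A+S_X>\ell'].$$
By Lemma 2,
$$E[X;X\le cx]\le m(y)+cxF(y)\le m_A(y)/(1-b)+O(xR(x)).$$
So the first term is at most $H_B(y)+O(\eta(x)R(x))$.

If $EA<\infty$, then $V(x)\to0$ by dominated convergence. If $\ell'=\theta x$, then
$$V(x)\le m(x)\,P(A+S_{\lfloor\theta x\rfloor}>\theta x)+cxF(\theta x).$$
Here the probability tends to 0 because $b<1$. Also $m(x)\le m(\delta x)+xF(\delta x)\le m_A(\delta x)/(1-b)+O(xR(x))$.

In both situations $V(x)=o(m_A(\delta x))+O(xR(x))$. Hence $\bar B(\delta x)V(x)=o(H(\delta x))+O(\eta(x)R(x))$. ∎

## 4. Proof of Theorem 1

**Lower bound.** Fix $d>q$. Since $B\ge0$, Chernoff's bound gives $\gamma>0$ with
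$$P(S_{\lfloor dx\rfloor}\le x)\le Ce^{-\gamma x}.\tag{10}$$
Hence $F(x)\ge U(x)+(1-Ce^{-\gamma x})F(dx)$. By Lemma 3(i),
$$F(x)-F(dx)\ge(1-o(1))H(x)-O(\eta(x)F(x)).$$
Sum this over the points $d^nx$, $n\ge0$. By (7) the error terms add up to $o(F(x))$, so $F\gtrsim\Phi_d$. Lemma 1 now gives $\Phi(\lambda x)\lesssim F(x)$ for every $\lambda>1$, and $\Phi_c=O(F)$ for every $c>1$.

**Upper bound.** Fix $1<c<q$ and $1<\lambda\le2$. Apply (8) and Lemma 3(ii) with $\ell=\ell'=(1-1/\lambda)x$, and sum over the points $c^nx$. Using (7) and $\Phi_c(\delta x)=O(F(\delta x))=O(R(x))$, we get
$$F(x)\le\Phi_c(x/\lambda)+o(R(x)).$$
Given $\theta>0$, (6) lets us choose $c$ with $\Phi_c(x/\lambda)\le(1+\theta)\Phi(x/\lambda^2)$. Since $\Phi(x/\lambda^2)=O(R(x))$, we may let $\theta\downarrow0$. After renaming $\lambda$,
$$F(x)\le\Phi(x/\lambda)+o(R(x))\qquad\text{for every }\lambda>1.$$

In particular $F(y)\le\Phi(y/2)+R(y)/2$ for $y\ge x_0$. Multiply by $y^p$ and take the supremum over $y\le x$:
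$$x^pR(x)\le x_0^p+2^px^p\Phi^{[p]}(x)+\tfrac12x^pR(x).$$
Both $x^pR(x)$ and $x^p\Phi^{[p]}(x)$ are finite, positive and nondecreasing. Hence $R=O(\Phi^{[p]})$. The reverse bound follows from $\Phi=O(F)$. This proves (4).

**Consequences.** Let $f$ be $F$ or $\Phi$, and suppose $f\in\mathcal D$. Choose $p$ with $f(x/2)\le2^pf(x)$ for large $x$. Iterating this inequality gives $f^{[p]}=O(f)$. So the error term in (4) is $o(f(x))$, and in either case
$$\Phi(\lambda x)\lesssim F(x)\lesssim\Phi(x/\lambda)\qquad\text{for all }\lambda>1.\tag{11}$$
Equivalently, $F(\lambda x)\lesssim\Phi(x)\lesssim F(x/\lambda)$. This proves (a). Letting $\lambda\downarrow1$ proves (b).

If $H\in\mathcal{RV}_{-\alpha}$, termwise comparison gives $\Phi\in\mathcal{RV}_{-\alpha}$. Conversely, if $\Phi\in\mathcal{RV}_{-\alpha}$ with $\alpha>0$, then $H(x)=\Phi(x)-\Phi(qx)\sim(1-b^\alpha)\Phi(x)$. Together with (b) and (3), this proves (c). ∎

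## 5. Proof of Theorem 2

We use the following result [3, Theorem 2]. *If $\xi_1,\xi_2,\dots$ are i.i.d. with finite negative mean and tail in $\mathcal S^*$, then there is $C$ such that $P(\xi_1+\dots+\xi_k>y)\le Ck\,P(\xi_1>y)$ for all $k$ and $y$.*

Since $H$ is integrable, $EA<\infty$ and $H\sim\bar A+EX\cdot\bar B$. Fix $c\in(1,q)$. We shall prove
$$U(x)\sim U_c(x)\sim H(x).\tag{12}$$
By (9), $H\lesssim U\le U_c$. It remains to show $U_c\lesssim H$.

Choose $b<\beta'<\beta<1/c$. Since $m_A(B)\ge P(A>0)$ on $\{B\ge1\}$, there is $C_0\ge1$ with $\bar B\le C_0H$ on $[0,\infty)$. For large $y_0$, define $B^*\ge0$ by
$$P(B^*>y)=\max\{\bar B(y),\,C_0H(\max(y,y_0))\},\qquad y\ge0.$$
Since $y_0H(y_0)+\int_{y_0}^\infty H\to0$, we can fix $y_0$ so that $EB^*<\beta'$. The tail of $B^*$ equals $C_0H$ beyond $y_0$, so it lies in $\mathcal S^*$. In stochastic order, $B\le B^*$ and $A\le y_0+B^*$.

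**Step 1: bounded values of $X$.** Fix $k$, and dominate $A,B_1,\dots,B_k$ by independent copies $Y_0,\dots,Y_k$ of $y_0+B^*$. For $x\ge t$, the probability that $A+S_k>x$ and at least two summands exceed $t$ is at most
$$P(Y_0+\dots+Y_k>x)-(k+1)P(Y_0>x)P(Y_0\le t)^k.$$
By subexponentiality this is $(\epsilon_t+o(1))H(x)$, where $\epsilon_t\to0$ as $t\to\infty$.

If $A+S_k>x$ and at most one summand exceeds $t$, then some summand exceeds $x-kt$. The probabilities $P(x-kt<A\le x)$ and $P(x-kt<B\le x)$ are at most $C(H(x-kt)-H(x))=o(H(x))$. Hence $P(A+S_k>x)\le\bar A(x)+k\bar B(x)+o(H(x))$. For every fixed $K\ge1$ it follows that
$$P(X\le K,\ A+S_X>x)\lesssim H(x).\tag{13}$$

**Step 2: the range $K<X\le cx$.** Apply the quoted result to $k+1$ copies of $B^*-\beta'$, and use $H\in\mathcal L$. For $1\le k\le cx$ this gives
$$P(A+S_k>x)\le CkH(x-\beta'k)\le C\int_0^kH(x-\beta u)\,du.$$
For the last inequality, restrict the integral to $[\beta'k/\beta,k]$. Summing over $k$,
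$$P(K<X\le cx,\ A+S_X>x)\le CKF(K)H(x-K)+C\int_K^{cx}P(u<X\le cx)H(x-\beta u)\,du.\tag{14}$$
Here and below $C$ does not depend on $K$.

Put
$$Q(x)=\sup_{1\le y\le x}\frac{P(y<X\le cy)}{H(y)}<\infty.$$
Cover $(u,cx]$ by $(x,cx]$ and the intervals $(c^nu,c^{n+1}u]$ with $c^nu<x$. For $u\ge1$ this gives
$$P(u<X\le cx)\le Q(x)\Big(H(x)+\sum_{n\ge0:\,c^nu<x}H(c^nu)\Big).$$
If $x/c^n>K$, the substitution $v=c^nu$ and the monotonicity of $H$ give
$$\int_K^{x/c^n}H(c^nu)H(x-\beta u)\,du\le c^{-n}\int_K^xH(\beta v)H(x-\beta v)\,dv.$$
So the integral in (14) is at most $CQ(x)H(x)J_K(x)$, where
$$J_K(x)=\int_{(1-\beta c)x}^\infty H(y)\,dy+\frac1{H(x)}\int_{\beta K}^{\beta x}H(y)H(x-y)\,dy.$$
The definition of $\mathcal S^*$, together with $H\in\mathcal L$ and $\beta<1$, gives $\lim_{K\to\infty}\limsup_xJ_K(x)=0$.

**Step 3: closing the estimate.** By (8), (13) and (14),
$$\frac{P(x<X\le cx)}{H(x)}\le\frac{U_c(x)}{H(x)}\le1+CKF(K)+o(1)+CJ_K(x)Q(x).\tag{15}$$
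Choose $K$ so that $CJ_K(x)\le1/2$ for large $x$. Taking suprema in (15) gives $Q(x)\le C'+Q(x)/2$ for a constant $C'$. Thus $Q$ is bounded.

Now let $x\to\infty$ and then $K\to\infty$ in (15). Since $EX<\infty$, we have $KF(K)\to0$, and (12) follows.

Summing (8) over the points $c^nx$ gives $F\lesssim\Phi_c$. Theorem 1 and Lemma 1 then give $F\asymp\Phi$. If $H(cx)=o(H(x))$, then $\Phi_c\sim H$, and $F\ge U\sim H$ gives $F\sim H$. ∎

## 6. Proof of Theorem 3

The events $\{X>x,\ A+S_X>x\}$ and $\{X>\tau(x)\}$ coincide. This gives the exact identity
$$F(x)=U(x)+EF(\tau(x)).\tag{16}$$
The map $\tau$ is nondecreasing, $\tau(x)\ge x$, and $\tau(x)/x\to q$ almost surely.

Suppose that $\Phi\in\mathcal D$ and (E) holds. Then, whenever $\ell\to\infty$ and $\ell\le x/2$,
$$|U(x)-H(x)|\le\Phi(x-\ell)-\Phi(x)+o(\Phi(x)).\tag{17}$$
To see this, choose $p$ with $R\asymp\Phi$ and apply Lemma 3. If $EA<\infty$, take $\ell'=\ell$. Otherwise take $\ell'=\theta x$, use
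$$(1-b)\big(H_B(x-\theta x)-H_B(x)\big)\le m_A(x)P(x-\theta x<B\le x),$$
and let $\theta\downarrow0$. In both cases
$$H(x)-o(\Phi(x))\le U(x)\le H(x-\ell)+o(\Phi(x)).$$
Since $H(x-\ell)-H(x)\le\Phi(x-\ell)-\Phi(x)$, this proves (17).

Call a nonnegative function $f$ *admissible* if it has these two properties:

- **(A1)** $f\asymp\Phi$, and $\Phi(\lambda x)\lesssim f(x)\lesssim\Phi(x/\lambda)$ for every $\lambda>1$.
- **(A2)** $f(x)=H(x)+Ef(\tau(x))+o(\Phi(x))$.

By Lemma 1, (A1) holds if $\Phi_d\lesssim f\lesssim\Phi_c$ for all $1<c<q<d$.

**Lemma 4.** If $f$ is admissible, then for every integer $M\ge1$,
$$\limsup_x\frac1{\Phi(x)}\Big|f(x)-\sum_{n<M}EH(\tau_n(x))-\Phi(q^Mx)\Big|\le\frac1M.\tag{18}$$
Hence any two admissible functions are asymptotically equivalent.

*Proof.* Iterate (A2), using $\tau_n(x)\ge x$:
$$f(x)=\sum_{n<M}EH(\tau_n(x))+Ef(\tau_M(x))+o(\Phi(x)).$$
We have $\tau_M(x)/x\to q^M$ in probability, and $f(\tau_M(x))\le C\Phi(x)$ for large $x$. So (A1) with $\lambda=\sqrt q$ gives
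$$\Phi(q^{M+1}x)-o(\Phi(x))\le Ef(\tau_M(x))\le\Phi(q^{M-1}x)+o(\Phi(x)).$$
Both $\Phi(q^{M+1}x)$ and $\Phi(q^{M-1}x)$ differ from $\Phi(q^Mx)$ by at most $H(q^{M-1}x)\le\Phi(x)/M$. ∎

**$F$ is admissible.** If $H\in\mathcal S^*$, use Theorems 1 and 2, (12) and (16). In the other case use Theorem 1(a), (11), (16) and (17), with $\ell\to\infty$ so slowly that $\Phi(x-\ell)\sim\Phi(x)$.

**$\Psi$ is admissible.** The Markov property gives (A2) with no error term. For $1<c<q$,
$$\Phi_c(y)-E\Phi_c(\tau(y))\ge P(\tau(y)\ge cy)\,H(y).$$
Telescoping along $\tau_n(x)$ gives $\Phi_c(x)\ge\Psi(x)\inf_{y\ge x}P(\tau(y)\ge cy)$. Thus $\Psi\lesssim\Phi_c$.

For $d>q$, (10) and the monotonicity of $\tau$ give
$$P(\tau_n(x)\le d^nx\text{ for all }n)\ge1-C\sum_ne^{-\gamma d^nx}\to1.$$
Thus $\Psi\gtrsim\Phi_d$, and (A1) holds. Lemma 4 now gives $F\sim\Psi$.

**The Gaussian formula.** Let $\sigma^2<\infty$. It suffices to prove (18) with $f$ equal to the right side of (5).

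By the renewal central limit theorem, $\sqrt y\log(\tau(y)/(qy))$ converges in law to a centred normal variable with variance $q\sigma^2$. Since $\tau_i(x)/x\to q^i$, the Markov property and induction give
$$\sqrt x\,\log\frac{\tau_n(x)}{q^nx}\Rightarrow s_nZ,\qquad s_n^2=q\sigma^2\sum_{i<n}b^i.\tag{19}$$

Put $s_\infty=\lim s_n$ and $\Omega_x=\{s_\infty|Z|\le\sqrt x\log q\}$. For $x\ge1$,
$$\sum_nH(q^nxe^{s_nZ/\sqrt x})\le\Phi(xe^{-s_\infty|Z|/\sqrt x})\le C(1+|Z|).$$
So the complement of $\Omega_x$ contributes an amount that is exponentially small in $x$. This is $o(\Phi(x))$, because $\Phi\ge H$ and one of $\Phi$, $H$ is long-tailed.

On $\Omega_x$, the terms with $n\ge M$ add up to a value between $\Phi(q^{M+1}x)$ and $\Phi(q^{M-1}x)$. The term $n=0$ equals $H(x)$.

For $1\le n<M$, compare the law of $\tau_n(x)$ with the law of $q^nxe^{s_nZ/\sqrt x}$ given $\Omega_x$. Both are supported on $[x,\infty)$. By (19) and Pólya's theorem, the supremum distance between their distribution functions tends to 0. On $[x,\infty)$ the function $H$ is monotone with values in $[0,H(x)]$. So the two expectations of $H$ differ by $o(H(x))$.

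This proves (18) for the right side of (5), and hence (5). ∎

## 7. Proof of Theorem 4

The function $\kappa$ is strictly convex, with $\kappa(0)=\kappa'(0+)=0$. It tends to infinity because $P(B=0)\ge1-b>0$. So $w$ is well defined, $w(x)\uparrow\infty$, and $w(x)/x\downarrow0$. In particular $w(x)\le w(qx)\le qw(x)$, and $w(y)\sim w(x)$ whenever $y\sim x$.

**Lemma 5.** Every sequence tending to infinity has a subsequence $(x_j)$ with the following property. There is a random variable $W$ with $P(W=0)<1$ such that, writing $w_j=w(x_j)$,
$$\frac{b\,\tau(x_j+tw_j)-x_j}{w_j}\Rightarrow t-W\qquad\text{for every }t\in\mathbb R.$$

*Proof.* Put $W_{k,j}=(S_k-bk)/w_j$. Then $EW_{k,j}=0$ and $Ee^{-W_{k,j}}=e^{k/x_j}$. With $\varphi(y)=e^{-y}-1+y$, we therefore have
$$E\varphi(W_{k,j})=e^{k/x_j}-1.$$
The function $\varphi$ is positive away from 0 and tends to infinity at $\pm\infty$. So $W_{k,j}$ is tight for $k=O(x_j)$, and tends to 0 in probability for $k=o(x_j)$. Pass to a subsequence along which $W_{\lfloor qx_j\rfloor,j}\Rightarrow W$. Then $W_{k_j,j}\Rightarrow W$ whenever $k_j\sim qx_j$.

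Next we show that $W$ is not identically zero. For $s>0$,
$$\kappa''(s)=\frac{E[(B_1-B_2)^2e^{-s(B_1+B_2)}]}{2(Ee^{-sB})^2},\qquad 1-b\le Ee^{-sB}\le1.$$
Hence $\kappa''(2s)\le(1-b)^{-2}\kappa''(s)$. Integrating twice gives $\kappa(2s)\le4(1-b)^{-2}\kappa(s)$. So $Ee^{-2W_{k_j,j}}$ is bounded, and uniform integrability gives $Ee^{-W}=e^q\ne1$.

Finally, fix $s,t\in\mathbb R$ and let $k_j=\lceil q(x_j+sw_j)\rceil$. For large $j$,
$$\{b\,\tau(x_j+tw_j)\ge x_j+sw_j\}=\{A+S_{k_j}\le x_j+tw_j\}.$$
The probability of this event tends to $P(W\le t-s)$ whenever $t-s$ is not an atom of $W$. ∎

**Sufficiency.** Suppose $\Phi(x+w(x))\sim\Phi(x)$. Iterating, and using $w(y)\sim w(x)$ for $y\sim x$, we get $\Phi(x+tw(x))\sim\Phi(x)$ for every real $t$. In particular $\Phi\in\mathcal L$, so $F$ is admissible.

By Lemma 5, $(\tau(x)-qx)/w(x)$ is tight as $x\to\infty$. Since $\Phi(\tau(x))\le\Phi(x)$, it follows that
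$$E\Phi(\tau(x))=\Phi(qx)+o(\Phi(x)).$$
As $\Phi(x)=H(x)+\Phi(qx)$, the function $\Phi$ is admissible too. Lemma 4 gives $F\sim\Phi$.

**Necessity.** Suppose $F\sim\Phi$. Compare (16) with $\Phi(x)=H(x)+\Phi(qx)$, and apply (17) with $\ell=\sqrt{w(x)}$:
$$|\Phi(qx)-E\Phi(\tau(x))|\le\Phi\big(x-\sqrt{w(x)}\big)-\Phi(x)+o(\Phi(x)).\tag{20}$$
Take any sequence tending to infinity, and a subsequence as in Lemma 5. Define
$$g_j(t)=\frac{\Phi(\max\{x_j+tw_j,\ x_j/2\})}{\Phi(x_j)},\qquad h_j(t)=\frac{\Phi(\max\{q(x_j+tw_j),\ x_j/2\})}{\Phi(x_j)}.$$
These functions are nonincreasing, and they are uniformly bounded because $\Phi\in\mathcal D$. By Helly's theorem we may assume that $g_j\to g$ and $h_j\to h$ pointwise.

For all but countably many $t$, the function $g$ is continuous at $t$, and $h$ is almost surely continuous at $t-W$. For such $t$, put $x=x_j+tw_j$ in (20) and divide by $\Phi(x_j)$. The right side tends to 0, since $\sqrt{w(x)}=o(w_j)$. By Lemma 5 and the extended continuous mapping theorem, we obtain
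$$h(t)=Eh(t-W).$$

So the finite measure $\mu=-dh$ satisfies $\hat\mu(\theta)=\hat\mu(\theta)\,Ee^{i\theta W}$. If $\mu\ne0$, then $Ee^{i\theta W}=1$ for all $\theta$ near 0. This forces $W=0$ almost surely, contrary to Lemma 5. Hence $h$ is constant, and $h_j(0)-h_j(1)\to0$.

The original sequence was arbitrary, so
$$\Phi(qx)-\Phi(qx+qw(x))=o(\Phi(x))=o(\Phi(qx)).$$
Since $w(qx)\le qw(x)$, this gives $\Phi(y+w(y))\sim\Phi(y)$ as $y\to\infty$. ∎

## 8. The open question of Foss and Miyazawa

**Example 1: (1) can fail in $\mathcal L\cap\mathcal D$ with finite means.** Fix $\zeta\in(0,1)$ and put
$$r(x)=\sum_{k\ge1}\min\{1,\ 2^{-\zeta k}(x-2^k)^+\},\qquad\bar G(x)=\tfrac12\,8^{-r(x)}.$$
Then $r(x)=\log_2x+O(1)$, and the slope of $r$ is $O(x^{-\zeta})$. So $\bar G\asymp x^{-3}$ and $\bar G\in\mathcal L\cap\mathcal D$.

Let $P(A>n)=\bar G(n)$ for integers $n\ge0$, and let $B$ be Bernoulli with mean $b$. Then $H\sim\bar G$, $\Phi\sim T_q\asymp x^{-3}$ and $w(x)\asymp\sqrt x$.

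- If $\zeta>1/2$, then $\bar G(q^n(x+w(x)))\sim\bar G(q^nx)$ for each $n$. The terms of $T_q$ with $n\ge M$ add up to $O(b^{3M}\Phi(x))$. Hence $\Phi(x+w(x))\sim\Phi(x)$.
- If $\zeta\le1/2$, then $\bar G(2^k)-\bar G(2^k+w(2^k))$ is at least a fixed positive multiple of $\Phi(2^k)$. Hence $\Phi(x+w(x))\not\sim\Phi(x)$.

By Theorem 4, **(1) holds if and only if $\zeta>1/2$**. Formula (5) gives the exact asymptotics for every $\zeta$. Condition (2) fails for every $\zeta$, because $T_q$ loses a fixed fraction of its value on $[2^k,2^k+2^{\zeta k}]$ and so is not in $\mathcal{IRV}$.

**Example 2: with $EA=\infty$, (1) can fail by an unbounded factor for regularly varying inputs.** Let $f(t)=\sin^2\sqrt t+t^{-1/2}$. Since $f(t)\ge2t^{-1/4}|\sin\sqrt t|$ and $f(t)\ge t^{-1/2}$, we have $f'(t)/f(t)\to0$. For integers $n\ge n_0$ put
$$\bar A(n)=\frac{f(\log n)}n,\qquad\bar B(n)=\frac1{n(\log n)^{5/4}},$$
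and let both tails be constant on $[0,n_0]$. For large $n_0$ these are valid tails and $b<1$.

Both tails lie in $\mathcal{RV}_{-1}$, with $\bar B=o(\bar A)$ and $m_A(x)\sim\frac12\log x$. Theorem 1(c) gives
$$F(x)\sim\frac1{(1-b)x}\Big(\sin^2\sqrt{\log x}+\frac{(\log x)^{-1/4}}{2(1-b)}\Big).$$
Thus $\limsup F/\bar A=\infty$, whereas (1) would give $F\sim\bar A/(1-b)$.

More generally, let $\bar A\in\mathcal{RV}_{-\alpha}$ with $\alpha>0$. Theorem 1(c) shows that $F\sim\bar A/(1-b^\alpha)$ holds if and only if $m_A\bar B=o(\bar A)$.

**Example 3: the boundary example of [5, Section 5].** Here $\bar A(x)\sim1/x$ and $\bar B(x)\sim x^{-1}(\log x)^{-1-\epsilon}$ with $\epsilon>0$. Then $H(x)\sim1/x$, so $F(x)\sim1/((1-b)x)$.

Write $X\overset d=\sum_{n\ge0}Y_n$, where the $Y_n$ are independent and $Y_n$ counts the $n$th-generation descendants of one batch of immigrants. The law of large numbers gives $P(Y_n>x)\gtrsim b^n/x$ for each $n$. Independence gives $F(x)\ge1-\exp(-\sum_nP(Y_n>x))$. Together these show that $F(x)\sim\sum_nP(Y_n>x)$, as conjectured in [5].

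I recall a 2025 preprint of Y. Zhao on this particular example, though I cannot give a confirmed reference. I claim no priority for Example 3.

## References

[1] S. Asmussen, C. Klüppelberg and K. Sigman, Sampling at subexponential times, with queueing applications. *Stochastic Process. Appl.* 79 (1999), 265–286.

[2] B. Basrak, R. Kulik and Z. Palmowski, Heavy-tailed branching process with immigration. *Stochastic Models* 29 (2013), 413–434.

[3] D. Denisov, S. Foss and D. Korshunov, Asymptotics of randomly stopped sums in the presence of heavy tails. *Bernoulli* 16 (2010), 971–994. arXiv:0808.3697.

[4] S. Foss, D. Korshunov and S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions*. Springer, 2011.

[5] S. Foss and M. Miyazawa, Tails in a fixed-point problem for a branching process with state-independent immigration. *Markov Process. Related Fields* 26 (2020), no. 4. arXiv:1808.09209; numbering follows the arXiv text.

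[6] J. Guo and W. Hong, Precise large deviations for the total population of heavy-tailed subcritical branching process with immigration. arXiv:2405.04073 (2024).
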